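# Vanishing of the critical symmetry breaking strength for ultracold bosons in large optical lattice ring traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vortex on a Bose–Hubbard ring, quenched to a biperiodic lattice, keeps its winding number below a critical symmetry breaking strength. Exact diagonalization has suggested that this threshold survives the thermodynamic limit. We prove that a positive symmetry energy difference guarantees a threshold on a finite ring, but that the threshold generically disappears as the size $L$ grows. For almost every choice of arbitrarily weak corrections to the ideal ring, it falls at least as fast as $L^{-1/2}$ along sizes equal to twice a prime. The exponent is exact deep in the Mott regime. On the strongly interacting ideal ring itself, the bias toward the initial winding number drops below any fixed resolution on the same scale.

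## 1. Introduction

Ultracold atoms in ring traps allow quantized circulation to be prepared, perturbed and measured in nearly isolated systems [1]. Sudden changes of the trapping potential then test which features of an initial state outlive a quench [2]. For example, zeros of the Loschmidt amplitude mark dynamical phase transitions [3]. They are well understood in free two-band models [4], including finite rings threaded by a flux [5], and dynamic finite size scaling describes quenches near equilibrium critical points [6]. Zhao *et al* [7] found a different kind of threshold in an interacting Bose–Hubbard ring whose rotational symmetry is suddenly halved. Below a critical strength $\varepsilon_c$, their *symmetry memory* stays locked to the initial winding number. From exact diagonalization of the dynamics on 6 to 10 sites, they observed that $\varepsilon_c$ follows a low-lying *symmetry energy difference*, and suggested that the critical behavior persists in the thermodynamic limit. We know of no later work that determines its size dependence.

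Here we treat this question analytically. The scale $L^{-1/2}$ is familiar from fidelity susceptibility [8], which governs the loss of overlap under a weak perturbation. The symmetry memory, however, depends on the *sign* of an overlap at arbitrarily late times, and this sign is sensitive to rational relations among energy levels. The absence of such resonances is usually assumed [9, 10], and for translation-invariant local spin Hamiltonians even the generic nondegeneracy of gaps was posed as a conjecture in [11]. We prove the full rational independence that we need by following the levels around exceptional points, whose linking of many-body spectra was studied numerically in [12].

## 2. Partial symmetry breaking at large ring size

In this section we state three results. We then derive the lower bounds on the threshold, the upper bounds, and the absence of resonances, in that order.

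### 2.1. Symmetry memory and critical symmetry breaking strength

Consider $N$ bosons on $L=2M\ge6$ sites, with $\hbar$ and the mean hopping set to one. The quench takes $H_0$ to $H_\varepsilon=H_0+\varepsilon V$, where

$$H_0=-\sum_j\left(e^{i\phi}b_j^\dagger b_{j+1}+J_2e^{2i\phi}b_j^\dagger b_{j+2}+{\rm h.c.}\right)+UD,\qquad D=\frac12\sum_jn_j(n_j-1),\tag{1}$$

$$V=-\sum_j(-1)^j\left(e^{i\phi}b_j^\dagger b_{j+1}+{\rm h.c.}\right)+\kappa S,\qquad S=\sum_j(-1)^jn_j .\tag{2}$$

We have included a rotation flux $\Phi=L\phi$, a second-neighbor hopping $J_2$, and a well-depth modulation $\kappa$, with $|\Phi|\le\pi$ and $|J_2|,|\kappa|\le1$. The model of [7], which we call the *ideal ring*, has $\Phi=J_2=\kappa=0$.

The one-site rotation $T$ commutes with $H_0$ and anticommutes with $V$. Let $\mathcal H_\pm$ be the sectors $T=\pm e^{2\pi i/L}$, with winding numbers $1$ and $1-L/2$. As in [7], the initial vortex $\psi$ is a lowest eigenstate of $H_0$ in $\mathcal H_+$, of energy $E$. The symmetry energy difference $\Delta_s$, taken with its sign, is the lowest level in $\mathcal H_-$ minus $E$.

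The state remains in $\mathcal H=\mathcal H_+\oplus\mathcal H_-$. If $p(t)$ is its weight in $\mathcal H_-$, then

$$\eta(t)\equiv1-2p(t)=\langle\psi|e^{itH_\varepsilon}e^{-itH_{-\varepsilon}}|\psi\rangle ,\tag{3}$$

which is a real Loschmidt amplitude [13]. The symmetry memory $M_s$ is the time average of the more probable winding number, which we take over infinite time. Since $\eta$ is quasiperiodic, $M_s<1$ exactly when $\eta$ is negative at some time. For $-1<r<1$ define

$$\varepsilon_c(r)=\inf\{\varepsilon>0:\ \eta(t)<r\text{ for some }t\}.\tag{4}$$

The critical strength of [7] is $\varepsilon_c=\varepsilon_c(0)$. A small $r>0$ describes a measurement of finite resolution.

For large rings we fix $U>0$ and $\nu>0$ and put $N=\lfloor\nu L\rfloor$. We consider two regimes:

- **(A)** $\kappa=0$ and $U\ge U_0(\nu)$, for a sufficiently large $U_0$.
- **(B)** $\kappa\ne0$ and any $U>0$.

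In both, $|J_2|$ is at most a small positive number depending on $U$ and $\nu$. Regime (A) includes the ideal ring. Positive constants $c,C$ may depend on $U,\nu,\kappa,r$, but not on $L,\varepsilon,\Phi,J_2$.

**Result 1 (retention).** *On any ring with $\Delta_s>0$, we have $\varepsilon_c\ge\Delta_s/(2\|V\|)$, which is at least $\Delta_s/(4N)$ for $\kappa=0$. At unit filling, with $U$ and $L$ large and $|J_2|$ small, $\varepsilon_c(r)\ge c/\sqrt L$ for every $r<1$.*

**Result 2 (loss).** *Assume (A) or (B) and fix $r>-1$. There is a $C$ such that the following hold for all large $L$ and all $\varepsilon\ge C/\sqrt L$.*

*(i) If $r>0$, then $\eta(t)<r$ at some time $t\le C/(\varepsilon\sqrt L)$.*

*(ii) If the eigenvalues of $H_\varepsilon$ on $\mathcal H$ are linearly independent over the rationals, then $\eta(t)<r$ for a positive fraction of all times.*

**Result 3 (no resonances).** *Let $M\ge5$ be prime and $N\ge3$. The eigenvalues of $H_\varepsilon$ on $\mathcal H$ are linearly independent over the rationals for almost every $(U,\Phi,J_2,\kappa,\varepsilon)$. With $\kappa=0$, they are independent for almost every $(U,\Phi,J_2,\varepsilon)$.*

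By Fubini's theorem, Results 2 and 3 give, for almost all couplings in either regime and all large prime $M$,

$$\varepsilon_c\le C/\sqrt L .\tag{5}$$

Hence $\varepsilon_c$ has no positive thermodynamic limit. Taking $r$ near $-1$ shows that quenches of this order eventually transfer the vortex almost completely to the other winding number. At unit filling and large $U$, Result 1 supplies the matching bound,

$$c/\sqrt L\le\varepsilon_c\le C/\sqrt L .\tag{6}$$

On the ideal ring, (6) holds for $\varepsilon_c(r)$ with any $0<r<1$, for all large even $L$ and without a genericity assumption.

### 2.2. Symmetry energy difference

The connection between $\Delta_s$ and $\varepsilon_c$ comes from energy conservation, in a dynamical analog of the Davis–Kahan bounds for off-diagonal perturbations [14]. Since $\langle\psi|V|\psi\rangle=0$, at every time

$$w\equiv\langle H_0-E\rangle=-\varepsilon\langle V\rangle,\qquad w\ge p\Delta_s .\tag{7}$$

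Because $V$ exchanges $\mathcal H_+$ and $\mathcal H_-$, we have $|\langle V\rangle|\le2\|V\|\sqrt{p(1-p)}$. Therefore

$$p\le(1-p)\left(2\varepsilon\|V\|/\Delta_s\right)^2 .$$

So $p<1/2$ at all times if $2\varepsilon\|V\|<\Delta_s$. For $\kappa=0$ we have $\|V\|\le2N$, which completes the first part of Result 1.

A finite dimerization susceptibility gives more. Let $\Gamma(\varepsilon)$ be the ground state energy of $H_\varepsilon$ over all $N$-particle states, and write

$$K=H_0-\Gamma(0)\ge0,\qquad K_0=E-\Gamma(0),\qquad s=\varepsilon\sqrt L .$$

Suppose that

$$\Gamma(x)\ge\Gamma(0)-\chi Lx^2\quad\text{for all real }x.\tag{8}$$

Then $\langle K\rangle+x\langle V\rangle+\chi Lx^2\ge0$ for all $x$, so $\langle V\rangle^2\le4\chi L\langle K\rangle$ in every state. With (7), this gives $w^2\le4\chi s^2(K_0+w)$, and hence

$$p(t)\le\frac{4\chi s^2+2s\sqrt{\chi K_0}}{\Delta_s}.\tag{9}$$

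To finish Result 1, we must bound $\chi$, $K_0$ and $1/\Delta_s$ uniformly in $L$.

### 2.3. Perturbation theory in the Mott regime

Rigorous expansions for the Mott phase are well established [15]. We need momentum-resolved excitation energies, for which we adapt the Kirkwood–Thomas method [16]. In this subsection $C$ is also independent of $U$, and $\|\cdot\|_1$ is the $\ell^1$ norm in the Fock basis.

Let $N=L$ and $\Omega=|1,\dots,1\rangle$, and allow complex $|\varepsilon|\le2$. Write $H_\varepsilon=UD+h$ with $h=\sum_xh_x$, where each one-body term $h_x$ acts on a set $x$ of at most two sites. For a Fock state $n\neq\Omega$, call the sites with $n_j\ne1$ its support, and let $u_n$ be the product of $|n_j\rangle\langle1|$ over the support.

The $u_n$ commute, and products with overlapping supports vanish. Also $[D,u_n]=D(n)u_n$, where $D(n)=\frac12\sum_j(n_j-1)^2\ge1$. With $Q=\sum_nq_nu_n$, the vector $e^Q\Omega$ is an eigenstate if

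$$UD(n)\,q_n=-\langle n|e^{-Q}he^Q|\Omega\rangle\quad\text{for all }n\ne\Omega.\tag{10}$$

Expand the right side in nested commutators. A commutator of $h_x$ with $u_{n^1},\dots,u_{n^k}$ vanishes unless every support meets $x$. It also vanishes for $k>4$, since at most two such factors can stand on each side of $h_x$. Applied to $\Omega$, it has $\ell^1$ norm at most $C\prod_i(1+n^i(x))$, where $n(x)$ counts the particles on $x$. Its components are supported within $x$ and the supports of the $n^i$. Furthermore,

$$\sum_{x\text{ meeting supp}\,n}(1+n(x))\le CD(n).\tag{11}$$

Use the norm $\|q\|=\max_j\sum_{n:\,n_j\ne1}D(n)|q_n|$. In estimating (10) at a site $j$, either $j\in x$, which leaves a bounded number of sets $x$, or $j$ lies in the support of some $n^i$, in which case (11) controls the sum over $x$. Each remaining factor is tied to $x$ and sums to at most $C\|q\|$.

Thus (10) defines a map whose size and Lipschitz constant on the unit ball are at most $C/U$. For large $U$ it has a unique fixed point there. This fixed point is analytic in $\varepsilon$ and satisfies $\|q\|\le C/U$. The eigenvalue $\gamma(\varepsilon)=\langle\Omega|e^{-Q}he^Q|\Omega\rangle$ is analytic and bounded by $CL$.

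The operator $\tilde H=e^{-Q}(H_\varepsilon-\gamma)e^Q$ annihilates $\Omega$. On the other Fock states it equals $UD+F$, where $F|n\rangle=[e^{-Q}he^Q,u_n]\Omega$. The same estimates give

$$\|F|n\rangle\|_1\le CD(n),\qquad\|F|n\rangle-[h,u_n]\Omega\|_1\le CD(n)/U.\tag{12}$$

By Gershgorin's theorem, the remaining eigenvalues of $\tilde H$ lie in discs $|z-Ud|\le Cd$ with integer $d\ge1$. Hence $\gamma=\Gamma$ for real $\varepsilon$. Conjugation by $T$ shows that $\Gamma$ is even, so Cauchy's estimate proves (8) for $|x|\le1$. For $|x|\ge1$, it follows from $\|V\|\le CL$.

Now set $\varepsilon=0$. Then $Q$ commutes with $T$, and we may restrict to a sector $T=e^{ik}\ne1$. Let $P_1$ project onto $D=1$, and let $P$ be the Riesz projection of $\tilde H$ for the circle $|z-U|=U/2$. On this circle $\|D(UD-z)^{-1}\|_1\le C/U$. The resolvent expansion and (12) give $\|D(P-P_1)\|_1\le C/U$.

It follows that $\tilde H-U$ on the range of $P$ is similar to

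$$P_1FP(P_1PP_1)^{-1}=P_1hP_1+O(1/U).$$

The range of $P_1$ describes one doublon and one hole, at separation $1,\dots,L-1$. Up to $O(|J_2|+1/L)$, the matrix $P_1hP_1$ is an open chain in this separation, with hopping of modulus $|2+e^{ik}|$. All errors are in the $\ell^1$ operator norm and can be made as small as we wish. We denote them by $o(1)$.

In $\mathcal H_-$ the modulus is $1+o(1)$, so all levels of $K-U$ are at least $-2-o(1)$.

In $\mathcal H_+$ the modulus is $3+o(1)$. The $L-1$ real band levels $z$ of $K-U$ then satisfy $z\le6+o(1)$. Taking traces shows that their mean is $o(1)$ and their mean square is $18+o(1)$. The average of $(z-z_{\min})(6-z)$ is at least $-o(1)$, which forces $z_{\min}\le-3+o(1)$.

Therefore $\Delta_s\ge1/2$ and $K_0\le U$. Equation (9) now completes Result 1.

### 2.4. Sum rules for the initial vortex

We return to general filling. The upper bound uses double commutators, as in the theory of low-lying states [17]. It needs no gap, no decay of correlations, and no assumption on the sign of $\Delta_s$.

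*Excitation energy.* Let $G_n$ be the $n$-particle ground state energy of $H_0$, for $n\le N$. Take an $(n-1)$-particle ground state of definite momentum and a plane-wave mode $a$ with occupation $f=\langle a^\dagger a\rangle$. Then

$$\langle a(H_0-G_{n-1})a^\dagger\rangle+\langle a^\dagger(H_0-G_{n-1})a\rangle=\langle[a,[H_0,a^\dagger]]\rangle\le C_0\equiv4+2U\nu .$$

If $G_{n-1}-G_{n-2}\le C_0$, the first term is at most $C_0(f+1)$, while $\langle aa^\dagger\rangle=f+1$. The mode is arbitrary. By induction, every $n$-particle momentum sector therefore has a level at most $G_{n-1}+C_0$. Dropping the repulsion felt by one particle gives $G_N\ge G_{N-1}-4$. Consequently $K_0\le C$.

*Occupations.* When site $0$ holds $m$ particles, the terms of $H_0$ not touching it are bounded below by $G_{N-m}\ge G_N-C_0m$. Hence

$$K\ge\tfrac U2n_0(n_0-1)-C\sum_{|i|\le2}n_i .$$

Evaluate this in the vector $n_0^l\psi$. For any Hermitian $O$,

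$$\langle O\psi|K|O\psi\rangle=K_0\|O\psi\|^2+\tfrac12\langle\psi|[O,[H_0,O]]|\psi\rangle .\tag{13}$$

Translation invariance and Hölder's inequality then give $\langle n_0^{2l+2}\rangle\le C_l(1+\langle n_0^{2l+1}\rangle)$. So each moment of $n_j$ in $\psi$ is bounded uniformly in $L$.

*Fluctuations.* Let $A$ be $V$ or, when $\kappa\ne0$, $S/\kappa$. Set $Y_A=i[A,H_0]$. For $|\theta|\le1$, conjugation by $e^{i\theta A}$ maps each $b_j$ to a linear combination of the $b_i$ with uniformly summable coefficients.

Let $R$ be any fixed repeated commutator of $H_0$ with $V$ or $S$, conjugated in this way. It is at most quartic in the boson operators. The moment bounds and $UD\le K+CL$ give

$$\|R\psi\|\le CL,\qquad\pm R\le C(K+L).\tag{14}$$

Taylor's formula now yields

$$0\le e^{i\theta A}Ke^{-i\theta A}\le K+\theta Y_A+C\theta^2(K+L).\tag{15}$$

Choosing $\theta=\pm L^{-1/2}$ gives $\pm Y_A\le C\sqrt L\,(K+1)$. With $y=\|Y_A\psi\|$, we obtain

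$$y^2\le C\sqrt L\,\|(K+1)^{1/2}Y_A\psi\|\,\|(K+1)^{1/2}\psi\|\le C\sqrt L\sqrt{y^2+L}.$$

The last step uses (13), whose double commutator is a sum of $O(L)$ local polynomials. Thus

$$\|Y_A\psi\|\le C\sqrt L .\tag{16}$$

*A positive commutator.* Choose $A=V$ in regime (A) and $A=S/\kappa$ in regime (B). We claim that for large $L$

$$Z\equiv i[V,Y_A]=[V,[H_0,A]]\ge cL-CK .\tag{17}$$

It suffices to prove this for $J_2=\phi=0$. Restoring these couplings changes $K$ and $Z$ by forms bounded by $C(|J_2|+|\phi|)(K+L)$, which can be absorbed. Let $H_1$ denote the nearest-neighbor hopping term of $H_0$.

In regime (B), a one-body calculation gives $[H_0,S]=[H_1,S]$. This operator commutes with the hopping part of $V$, and $[S,[H_1,S]]=-4H_1$. So $Z=-4H_1$.

Take a Fock state minimizing $D$. At least $\min(N,L)/2$ of the pairs $(2j,2j+1)$ are occupied. Replacing each by its two-site ground state at the same particle number lowers the energy by a fixed amount per pair. Hence $G_N\le UD_{\min}-cL$. It follows that $-H_1=UD-G_N-K\ge cL-K$, which proves (17).

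In regime (A), we show that for large $U$ there is a $\delta>0$ such that, on large rings, $\langle K\rangle\le\delta L$ implies $\langle Z\rangle\ge L$. Together with (14), this gives (17).

Otherwise there is a sequence of states with $U\to\infty$, $L\to\infty$, $\langle K\rangle/L\to0$ and $\langle Z\rangle<L$. We may average them over translations. Write $\nu=m+x$ with $m$ an integer and $0<x\le1$, and put $d_j=\frac12(n_j-m)(n_j-m-1)\ge0$. At fixed $N$, the operators $D$ and $\sum_jd_j$ differ by a constant.

On the subspace $n_j\in\{m,m+1\}$, the Jordan–Wigner transformation turns $H_1$ into free fermions. Using their Fermi sea as a trial state gives

$$U\langle d_0\rangle+\langle H_1\rangle/L\le-\tfrac2\pi(m+1)\sin\pi x+o(1).$$

Thus $\langle d_0\rangle\to0$. Since $d_0$ grows quadratically, a subsequence converges on local quartic polynomials to a state $\omega$ on that subspace. This state has minimal kinetic energy at fermion density $x$. Its momentum distribution is therefore the indicator of $[-\pi x,\pi x]$, so it is the Fermi sea. In particular, three adjacent sites all hold $m+1$ particles with positive probability, because this probability is the Gram determinant of three independent plane waves.

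Let $V_0$ consist of the two bonds of $V$ touching site $0$. Since $d_0$ annihilates $\omega$,

$$\omega([V,[d_0,V]])=2\,\omega(V_0d_0V_0)>0 .$$

For the strict inequality, note that $V_0d_0V_0\ge0$ conserves the particle number on the three sites, and that $V_0$ raises $n_0$ to $m+2$ in the configuration just described. Finally, $Z=[V,[H_1,V]]+U\sum_j[V,[d_j,V]]$. Hence $\langle Z\rangle/L\to\infty$, a contradiction.

### 2.5. Finite size scaling of the memory loss

Put $X=V/\sqrt L$ and $\psi_\theta=e^{-i\theta X}\psi$. We first show that the distribution of $X$ in $\psi$ cannot concentrate near zero. This is an approximate version of Putnam's positive commutator argument [18]. Fix $\Theta\ge2$. In this subsection, $o(1)$ refers to $L\to\infty$ at fixed $\Theta$.

For $0\le\theta,\theta'\le\Theta$ and $\alpha=\theta-\theta'$,

$$\langle\psi|[e^{i\alpha X},Y_A]|\psi\rangle=\frac1{\sqrt L}\int_0^\alpha\langle\psi|e^{i\beta X}Ze^{i(\alpha-\beta)X}|\psi\rangle\,d\beta .$$

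The left side is $O(\sqrt L)$ by (16). By (14), the integrand is $O(L)$ and its derivative in $\beta$ is $O(\sqrt L)$. Comparing it with its value at $\beta=\theta$ gives

$$\frac1L|\langle\psi_\theta|Z|\psi_{\theta'}\rangle|\le C\min\left(1,\frac1{|\theta-\theta'|}\right)+o(1).$$

Now let $\varphi=\Theta^{-1}\int_0^\Theta\psi_\theta\,d\theta$. Integration gives $\langle\varphi|Z|\varphi\rangle/L\le C\ln\Theta/\Theta+o(1)$, while (15) gives $\langle\varphi|K|\varphi\rangle\le C\Theta^2$. Inequality (17) then implies

$$\|\varphi\|^2=\left\langle\frac{\sin^2(\Theta X/2)}{(\Theta X/2)^2}\right\rangle=\frac2\Theta\int_0^\Theta\left(1-\frac\alpha\Theta\right)\langle\cos\alpha X\rangle\,d\alpha\le C\frac{\ln\Theta}\Theta+o(1),\tag{18}$$

with expectations taken in $\psi$. In particular, the probability that $|X|\le1/\Theta$ obeys a bound of the same form.

Next we compare $\psi_\theta$ with the true evolution. Define

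$$W=(H_\varepsilon-E)/s=X+(H_0-E)/s .$$

Taylor's formula, (14) and (16) give $\|(H_0-E)\psi_\beta\|\le C(|\beta|+\beta^2)$ for $|\beta|\le\sqrt L$. By Duhamel's formula,

$$\|e^{-i\theta W}\psi-\psi_\theta\|\le C(\theta^2+|\theta|^3)/s,\qquad|\theta|\le\sqrt L .\tag{19}$$

Since $T$ anticommutes with $X$, it follows that

$$\eta(\theta/s)=\langle\cos2\theta X\rangle+O\big((\theta^2+|\theta|^3)/s\big).$$

For $r>0$, choose $\Theta$ so that the bound in (18) is below $r/2$. Then $\langle\cos\alpha X\rangle<r/2$ for some $\alpha\in[0,\Theta]$. For large $s$ we get $\eta<r$ at $t=\alpha/(2s)$. This proves Result 2(i).

To reverse the sign of $\eta$, introduce

$$g(x)=\frac2\pi\int_0^1(1-\theta)\frac{\sin\theta x}\theta\,d\theta,\qquad g'(x)=\frac2\pi\,\frac{1-\cos x}{x^2}.$$

This function is odd and increasing, with $0\le1-g(x)^2\le C/|x|$. Because it is odd, the vector $\xi=g(\Theta^2X)\psi$ lies in $\mathcal H_-$. By (18),

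$$1-\|\xi\|^2\le C\ln\Theta/\Theta+o(1).$$

By (19), the vector $\xi'=g(\Theta^2W)\psi$ satisfies $\|\xi'-\xi\|\le C_\Theta/s$. Taking ${\rm sgn}\,0=1$ and using $(1-|g|)^2\le1-g^2$, we also have

$$\|{\rm sgn}(W)\psi-\xi'\|^2\le1-\|\xi'\|^2 .$$

Choose first $\Theta$ large, and then $L$ and $s$. The unit vector ${\rm sgn}(W)\psi$ then lies as close to $\mathcal H_-$ as we wish.

If the eigenvalues of $H_\varepsilon$ are rationally independent, the Kronecker–Weyl theorem says that $e^{-itH_\varepsilon}$ is equidistributed among the unitaries diagonal in the energy basis. It therefore spends a positive fraction of time in any neighborhood of ${\rm sgn}(W)$. This proves Result 2(ii).

### 2.6. Absence of resonances

We show that analytic continuation in $J_2$ can permute the levels arbitrarily. Let $M\ge5$ be prime and $\kappa=0$. A prime length removes relations among roots of unity, a device also used for spin chains in [19].

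*Modes and moves.* For $k\in\mathbb Z_L$, set $\alpha_k=2\pi k/L+\phi$ and $\vartheta_k=\arctan(\varepsilon\tan\alpha_k)$. The one-body eigenfunctions are $L^{-1/2}e^{2\pi ikj/L}e^{i(-1)^j\vartheta_k/2}$. Their energies are $e_k+J_2a_k$, where

$$e_k=-2\cos\alpha_k\sqrt{1+\varepsilon^2\tan^2\alpha_k},\qquad a_k=-2\cos2\alpha_k .$$

Note that $e_{k+M}=-e_k$ and $a_{k+M}=a_k$. From now on $n=(n_k)$ lists the occupations of these modes. The space $\mathcal H$ is spanned by the states with $\sum_kkn_k\equiv1\pmod M$. The diagonal elements of $2LD$ are $2N^2-N-|n|^2$, where $|n|^2=\sum_kn_k^2$.

A *move* takes two particles from modes $k_1,k_2$ to modes $k_3,k_4$, subject to two conditions:

- $k_3+k_4\equiv k_1+k_2+M\pmod L$;
- the initial and final pairs are disjoint modulo $M$.

Denote the change in $n$ by $\Delta$. Since $M$ is odd, $\Delta$ has an entry $\pm1$. The corresponding matrix element of $2LD$ is a nonzero Bose factor times

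$$i\sin\frac{\vartheta_{k_1}+\vartheta_{k_2}-\vartheta_{k_3}-\vartheta_{k_4}}2=\frac{i\varepsilon}2\left(\tan\alpha_{k_1}+\tan\alpha_{k_2}-\tan\alpha_{k_3}-\tan\alpha_{k_4}\right)+O(\varepsilon^3).$$

The bracket has uncancelled poles in $\phi$. For generic $\phi$, the matrix element is therefore $\varepsilon\beta+O(\varepsilon^3)$ with $\beta\ne0$.

*Crossings at $U=0$.* The levels are the straight lines $e\cdot n+J_2\,a\cdot n$. Let $\Delta$ be a move and $\Delta'$ any difference of occupation vectors. We claim that

$$(e\cdot\Delta)(a\cdot\Delta')=(e\cdot\Delta')(a\cdot\Delta)\tag{20}$$

holds identically in $\varepsilon$ and $\phi$ only if $\Delta'$ is an integer multiple of $\Delta$.

To see this, put $\Delta_k^\pm=\Delta_k\pm\Delta_{k+M}$ for $0\le k<M$. Both vectors are nonzero for a move. For generic $\phi$, the functions $e_0,\dots,e_{M-1}$ of $\varepsilon$ have distinct branch points and so are linearly independent. Thus (20) requires

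$$\Delta^-\,(a\cdot\Delta')=\Delta'^-\,(a\cdot\Delta).$$

For a rational vector $v$ with zero sum, $a\cdot v$ vanishes for all $\phi$ only if $\sum_kv_k^+e^{2\pi ik/M}=0$. As $M$ is prime, this forces $v^+=0$. Hence $a\cdot\Delta\not\equiv0$, and $a\cdot\Delta'/a\cdot\Delta$ is a rational constant $\lambda$ with $\Delta'^-=\lambda\Delta^-$. Applying the same fact to $v=\Delta'-\lambda\Delta$ gives $\Delta'=\lambda\Delta$. The entry $\pm1$ makes $\lambda$ an integer.

Fix a generic real $\phi$, and then a sufficiently small real $\varepsilon\neq0$. By the claim, the lines are all distinct. At $J_*=-e\cdot\Delta/a\cdot\Delta$, the degenerate sets are exactly the chains $\{n+m\Delta\}$.

*Exchanging levels.* Take $U>0$ small. In the half plane ${\rm Im}\,J_2>C_1U$, with $C_1$ large, the exact levels are distinct and can be labeled by $n$. Let $\mathcal G$ be the group of permutations of these labels produced by closed paths in the complex $J_2$ plane.

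Orient $\Delta$ so that $a\cdot\Delta>0$, and put $J_2=J_*+Uy/(2L\,a\cdot\Delta)$. To first order in $U$, each chain is governed by a tridiagonal matrix. In units of $U/2L$, and up to a common shift, its diagonal is $my-|n+m\Delta|^2$ and its off-diagonal entries are $\varepsilon\beta_m+O(\varepsilon^3)$.

The diagonal is strictly concave in $m$, so at most two entries share any value. The entries for the link $n\to n+\Delta$ cross at

$$y=\ell\equiv2n\cdot\Delta+|\Delta|^2 .$$

Near this point write $y=\ell+2\varepsilon x$. Up to a shift, the two eigenvalues are

$$\varepsilon\left(x\pm\sqrt{x^2+|\beta|^2}\right)+O(\varepsilon^2).$$

Nonadjacent entries that meet at $y=\ell$ are uncoupled at order $\varepsilon$, and at this order they coincide only at $x=0$.

Now descend from large ${\rm Im}\,y$ along ${\rm Re}\,y=\ell$, encircle all the points $x=i|\beta|$ once while staying in the upper half plane, and return. For small $\varepsilon$, the first-order eigenvalues of each chain stay distinct along this path. For sufficiently small $U$, the exact levels follow them. Therefore $\mathcal G$ contains the permutation $\sigma_{\Delta,\ell}$ that exchanges $n\leftrightarrow n+\Delta$ on every link with this value of $\ell$ and fixes all other labels.

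*A single transposition.* Let $n^*$ have $N-1$ particles in mode $0$ and one in mode $1$. Let $n'$ be the same state with the last particle in mode $1+M$. Apply the move $(0,0)\to(1,M-1)$ to $n^*$, and call the result $n^{**}$.

Any link with the same $\Delta$ and $\ell$ starts from a state with $2n_0-n_1-n_{M-1}=2N-3$. This forces $n_0=N-1$ and $n_1+n_{M-1}=1$, and the total momentum then selects $n^*$. So the transposition $(n^*\,n^{**})$ belongs to $\mathcal G$.

Every other $\sigma_{\Delta,\ell}$ fixes $n^*$ or $n^{**}$. Indeed, suppose it moves $n^*$, and orient the move away from $n^*$. There are two cases.

- The move takes both particles from mode $0$. Then $-n\cdot\Delta$ equals $2N-2$ or $2N-3$ on all exchanged links, so they start at $n^*$ or $n'$. Both ends of a link starting at $n'$ occupy mode $1+M$, which is empty in $n^{**}$.
- The move takes particles from modes $0$ and $1$. Then $-n\cdot\Delta=N$, so every exchanged state has zero or two particles outside these modes. The state $n^{**}$ has exactly one.

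*All transpositions.* Call two labels equivalent if they are equal or if their transposition is in $\mathcal G$. This is an equivalence relation, and $\mathcal G$ permutes its classes. By the preceding step, every $\sigma_{\Delta,\ell}$ preserves the class containing $n^*$ and $n^{**}$. That class is therefore closed under moves.

Moves connect all states. Modulo $M$, the unordered pairs with a given sum form $(M+1)/2\ge3$ disjoint sets. So any two particles $(k,k')$ can be taken to $(0,k+k')$ in two moves, through a pair disjoint from both. Repeating this reduces any state to $n^*$ or $n'$. A single move changes the total momentum by $M$ and so joins these two families. Hence $\mathcal G$ is the full symmetric group.

*Independence.* For a nonzero integer vector $(c_n)$, form

$$\Pi_c=\prod_\pi\sum_nc_nE_{\pi(n)},$$

where $\pi$ runs over all permutations of the levels $E_n$. Being symmetric in the levels, $\Pi_c$ is a polynomial in $U,J_2,\varepsilon,\kappa,e^{\pm i\phi}$.

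Suppose it vanishes identically at $\kappa=0$. At the parameters fixed above, one factor then vanishes identically in $J_2$. After relabeling, this reads $\sum_nc_nE_n=0$. Continuing around a transposition and subtracting gives $(c_n-c_m)(E_n-E_m)=0$, so all $c_n$ are equal. But then $\Pi_c$ is a nonzero multiple of a power of ${\rm Tr}\,H_\varepsilon$. This does not vanish identically, because ${\rm Tr}\,D>0$.

Thus each $\Pi_c$ is a nonzero polynomial, even at $\kappa=0$. Its zero set has measure zero, and there are only countably many $c$. This proves Result 3.

### 2.7. The hard-core limit is distinct from finite repulsion

An exactly solvable case shows why a condition on resonances is needed. Take the ideal ring at $U=\infty$ with $2\le N<L/2$. It maps to free fermions whose Fermi sea fills $|k|\le\pi(N-1)/L$.

The cheapest excitations move one fermion from an edge of the sea to $\pm\pi(N+1)/L$. Exactly one of these has winding number $1$, and it is $\psi$. No two of its occupied momenta differ by $\pi$, so the standard two-band factorization [4, 5] applies:

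$$\eta(t)=\prod_{k\text{ occupied}}\left[1-\frac{2\varepsilon^2\sin^2k}{\omega_k^2}\sin^2(2\omega_kt)\right],\qquad\omega_k^2=\cos^2k+\varepsilon^2\sin^2k .$$

A factor can become negative only if $\varepsilon>\cot|k|$. The first to do so is the unpaired mode $k=\pi(N+1)/L$. Hence

$$\varepsilon_c=\cot\frac{\pi(N+1)}L\longrightarrow\cot\pi\nu .\tag{21}$$

For $1/4<\nu<1/2$, this limit lies strictly between $0$ and $1$. A thermodynamic threshold thus exists at the free-fermion point, where the many-body levels obey many rational relations. Equation (5) shows that it is lost at large finite repulsion with generic weak corrections.

## 3. Conclusions and outlook

In summary, the threshold of [7] is a finite size effect in the generic rings treated here. Energy conservation guarantees it whenever the symmetry energy difference is positive. Nevertheless, at any filling, a quench of order $L^{-1/2}$ erases the bias toward the initial winding number, and without resonances it later reverses that bias almost completely. In the Mott regime this scale is exact, even though the symmetry energy difference stays of order one.

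Several questions remain. On the exactly ideal ring, we have proved the $L^{-1/2}$ upper bound unconditionally only at finite resolution, $r>0$, and at strong repulsion. The bound at $r=0$ there requires rational independence, which we have established only with generic flux and second-neighbor hopping, and for prime $L/2$. Extending the upper bound to weak repulsion at $\kappa=0$ would require only the commutator inequality (17). We also give no bound on the waiting time for reversal, which may be extremely long, and our constants are not evaluated for small rings. The fast collapse in Result 2(i) is the effect most open to experiment, since it occurs within a time of order $1/(\varepsilon\sqrt L)$.
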